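\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\W}{\mathrm{W}}

\begin{document}

\title{Geodetic precession on non-circular orbits and the rigidity of charged Weyl black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geodetic precession of a gyroscope is one of the classical tests by which Weyl conformal gravity is compared with general relativity. For charged Weyl black holes it has been calculated on circular orbits, where it probes a single radius and cannot separate the parameters of the metric. We treat arbitrary non-circular time-like geodesics in static spherical spacetimes with $g_{tt}g_{rr}=-1$. We show that the constants of motion, end data, duration and swept angle of one orbital arc select exactly one member of the Riegert--Mannheim--Kazanas family, and so predict the precession. Matter obeying the null energy condition can shift the precession from this value in one direction only. The shift vanishes only if the metric equals the selected one throughout the shell crossed by the orbit, and a small shift bounds the deviation of the metric in that shell. The same measurement determines, globally and uniquely, all five coefficients of a family that contains the charged black holes of both theories. We also find the exact range of the precession, and extend the determination of the coefficients to rotating black holes.
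\end{abstract}

\section{Introduction}

A gyroscope that falls freely around a massive body does not return with its original orientation. This effect, predicted by de Sitter \cite{deSitter} and measured by Gravity Probe B \cite{GPB}, accumulates along the orbit, as does the advance of the periapsis. Such accumulated quantities can be measured accurately, and they are therefore natural tools for comparing theories of gravity. Each of them, however, is only an integral over the metric, and it is not evident how much of the geometry a few of them can reveal.

The question is of particular interest in Weyl conformal gravity, whose fourth order field equations admit more integration constants than Einstein's. The spherical electrovacuum solution was found by Riegert \cite{Riegert} and by Mannheim and Kazanas \cite{MK89,MK91}, and its horizons and photon spheres are surveyed in Ref.~\cite{Kusano}. The geodetic precession on circular orbits of the neutral solution was obtained in Ref.~\cite{Said}. Fathi, Kariminezhaddahka, Olivares and Villanueva \cite{Fathi} then classified the time-like geodesics of the charged metric proposed in Ref.~\cite{PF}, and calculated the precession on its circular orbits in order to obtain information about its parameters. These orbits are all unstable, and the precession per revolution at a given radius contains only one of the two parameters. Moreover, Yulo Asuncion and Kusano \cite{YK} have recently shown that this metric is not an electrovacuum solution of the theory. A satisfactory test should therefore apply to generic orbits, and should not assume the form of the lapse function in advance.

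The transport of spin along generic orbits is well understood. It was reduced to a quadrature by Marck \cite{Marck,KM}, whose integral has been evaluated in the Kerr spacetime \cite{vdM} and studied in general spherical spacetimes \cite{WP,Pang}. More recently, a relation between the spin and deflection angles was found in the strong deflection limit \cite{Geng}. These works calculate the precession in a given geometry. In the opposite direction, reconstruction by Abel inversion requires a continuous family of trajectories (see for example Ref.~\cite{GD}).

In this paper we ask what can be learned from a single orbit. Our main result is a sharp inequality: under the null energy condition, the precession lies on a definite side of the value predicted by the exact charged solution with the same orbital data. Equality forces the metric to coincide with that solution on the whole shell crossed by the orbit. We also show that one orbit determines all the parameters in a family that includes the metric of Ref.~\cite{Fathi}, the exact Weyl solution and the Reissner--Nordstr\"om--(anti-)de Sitter solution. No weak field or small eccentricity expansion is made. The tools are classical, namely Chebyshev systems \cite{KS} and divided differences \cite{deBoor}, and the existence proof resembles those used for constrained moment problems \cite{BL}. To our knowledge, the results obtained with them here are new.

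The discussion is arranged as follows. In Sec.~\ref{sec:solution} we introduce the spacetimes. In Sec.~\ref{sec:geodesics} we recall the transport of spin and integrate it for the metric of Ref.~\cite{Fathi}. In Sec.~\ref{sec:data} we define the data of an orbit and determine which values they can take. Sec.~\ref{sec:precession} contains the inequality, its rigidity and stability, and the recovery of the parameters. Rotation is included in Sec.~\ref{sec:rotation}, and we summarize in Sec.~\ref{sec:conclusion}. Three technical arguments are given in the appendices. We set $G=c=1$.

\section{The black hole solutions}\label{sec:solution}

Weyl gravity has the action and field equations
\begin{equation}
I_W=-\mathcal K\int \ed^4x\sqrt{-g}\,C_{\mu\nu\rho\lambda}C^{\mu\nu\rho\lambda},\qquad
W_{\mu\nu}=\frac{1}{4\mathcal K}T_{\mu\nu},
\end{equation}
where $W_{\mu\nu}$ is the Bach tensor and $\mathcal K\neq0$ is the coupling constant. By a conformal transformation and a change of radial coordinate, a static spherical metric can locally be written as \cite{MK89}
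\begin{equation}\label{metric}
\ed s^2=-B(r)\,\ed t^2+\frac{\ed r^2}{B(r)}+r^2(\ed\theta^2+\sin^2\theta\,\ed\phi^2).
\end{equation}
As in Refs.~\cite{Said,Fathi}, we take test bodies to follow the geodesics of a metric of this form. One combination of the field equations is then the exact fourth order Poisson equation \cite{MK94,Mannheim}
\begin{equation}\label{poisson}
f(r)\equiv(rB)''''=\frac{3r}{4\mathcal K}\,\frac{T^t{}_t-T^r{}_r}{B}
=-\frac{3r}{4\mathcal K}\,T_{\mu\nu}k^\mu k^\nu ,
\end{equation}
in which $k^\mu$ is a radial null vector with $k^r=1$. The null energy condition therefore implies
\begin{equation}\label{nec}
\mathcal K f\le0 .
\end{equation}

A radial electric field does not contribute to $f$. The solutions of $f=0$ are
\begin{equation}\label{weyl}
B(r)=\frac{b_{-1}}{r}+b_0+b_1r+b_2r^2 ,
\end{equation}
and the remaining field equation makes $1+3b_{-1}b_1-b_0^2$ a fixed multiple of $q^2/\mathcal K$, where $q$ is the charge \cite{Riegert,MK91}. We call Eq.~\eqref{weyl} the \emph{Weyl family}. Its four coefficients will be treated as free, so that both signs of $q^2/\mathcal K$ are included.

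The black hole studied in Ref.~\cite{Fathi} has instead the Payandeh--Fathi lapse function
\begin{equation}\label{pf}
B_{\rm PF}(r)=1-\frac{r^2}{\lambda^2}-\frac{Q^2}{4r^2},
\end{equation}
while general relativity gives $B_{\rm RN}=1-2M/r+Q_0^2/r^2-\Lambda r^2/3$. All of these belong to the \emph{extended family}
\begin{equation}\label{ext}
B(r)=\frac{b_{-2}}{r^2}+\frac{b_{-1}}{r}+b_0+b_1r+b_2r^2,\qquad f(r)=\frac{24\,b_{-2}}{r^5}.
\end{equation}
Unless one of these families is mentioned, $B$ will be an arbitrary function of class $C^4$.

\section{The time-like geodesics and the transport of spin}\label{sec:geodesics}

We place the orbit in the plane $\theta=\pi/2$ and denote by a dot the derivative with respect to the proper time $\tau$. With constants of motion $E>0$ and $L>0$, the geodesic equations are
\begin{equation}\label{geo}
\dot t=\frac EB,\qquad \dot\phi=\frac{L}{r^2},\qquad
\dot r^2=R(r)\equiv E^2-\gamma^2B,\qquad \gamma^2\equiv1+\frac{L^2}{r^2}.
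\end{equation}

\subsection{The comoving frame}

Let $u$ be the four-velocity and $\hat\phi=r^{-1}\partial_\phi$. The vectors
\begin{equation}
e_1=\frac1\gamma\Big(\frac{\dot r}{B}\,\partial_t+E\,\partial_r\Big),\qquad
e_2=\frac{L}{\gamma r}\Big(\frac EB\,\partial_t+\dot r\,\partial_r\Big)+\gamma\,\hat\phi,\qquad
e_3=\frac1r\,\partial_\theta
\end{equation}
are orthonormal and orthogonal to $u$. Both $u$ and $e_3$ are parallel along the orbit, so $\nabla_ue_1=\dot\psi\,e_2$ and $\nabla_ue_2=-\dot\psi\,e_1$ for some angle $\psi$. The $\hat\phi$ component of $\nabla_ue_1$ is $r\,\Gamma^\phi_{\phi r}\,\dot\phi\,e_1^r=EL/(\gamma r^2)$, and that of $e_2$ is $\gamma$. This gives the known transport law \cite{Marck,WP,Pang}
\begin{equation}\label{psi}
\dot\psi=\frac{EL}{r^2+L^2}.
\end{equation}
The equations for $r$, $\phi$ and $\psi$ contain no factor $1/B$, and they remain valid across horizons.

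The vector $e_1\cos\psi-e_2\sin\psi$ is parallel transported. The spin thus turns backwards through $\psi$ in a frame which is itself carried forwards through $\phi$, and we define the geodetic precession as
\begin{equation}\label{alpha}
\alpha=\phi-\psi .
\end{equation}
On a circular orbit, or over a complete radial cycle, this is the usual angle relative to non-rotating axes. For a circular orbit, the conditions $R=R'=0$ give $E/\gamma^2=(B-rB'/2)^{1/2}$, so that in one revolution
\begin{equation}\label{circ}
\alpha=2\pi\Big[1-\big(B-\tfrac12rB'\big)^{1/2}\Big].
\end{equation}
For the lapse function \eqref{pf} this is $2\pi[1-(1-Q^2/2r^2)^{1/2}]$, the result of Ref.~\cite{Fathi}. The coefficient $b_2$ always cancels in Eq.~\eqref{circ}.

\subsection{Precession around the Payandeh--Fathi black hole}

For the lapse function \eqref{pf}, the precession can be integrated on every non-circular orbit. We put $X=L^2/r^2$, $\mu=Q^2/(4L^2)>0$ and $\ell=L^2/\lambda^2$. Equations~\eqref{geo} give
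\begin{equation}
\Big(\frac{\ed X}{\ed\phi}\Big)^2=4XR=4\big[\mu X^3+(\mu-1)X^2+(E^2-1+\ell)X+\ell\,\big].
\end{equation}
Hence $\mu X=\wp(\phi+z_0)+(1-\mu)/3$, where $z_0$ is fixed by $X$ and $\ed X/\ed\phi$ at $\phi=0$, and the Weierstrass invariants are
\begin{align}
g_2&=\tfrac43(\mu-1)^2-4\mu(E^2-1+\ell),\\
g_3&=-\tfrac{8}{27}(\mu-1)^3+\tfrac43\mu(\mu-1)(E^2-1+\ell)-4\mu^2\ell .
\end{align}
At $X=-1$ the cubic in square brackets equals $-E^2$. We can therefore choose $\nu$ with $\wp(\nu)=-(1+2\mu)/3$ and $\wp'(\nu)=2i\mu E$. Writing $z=\phi+z_0$, we find
\begin{equation}
\frac{\ed\psi}{\ed\phi}=\frac{E}{1+X}=\frac{1}{2i}\,\frac{\wp'(\nu)}{\wp(z)-\wp(\nu)}
=\frac1{2i}\big[\zeta(z-\nu)-\zeta(z+\nu)+2\zeta(\nu)\big],
\end{equation}
by the addition formula for the Weierstrass function $\zeta=\sigma'/\sigma$ \cite{WW}. Integration yields
\begin{equation}\label{closed}
\alpha(\phi)=\big[1+i\zeta(\nu)\big]\phi+\frac i2\ln\frac{\sigma(\phi+z_0-\nu)\,\sigma(z_0+\nu)}{\sigma(\phi+z_0+\nu)\,\sigma(z_0-\nu)},
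\end{equation}
with the logarithm continued from zero at $\phi=0$. This covers the scattered, plunging and critical orbits of Ref.~\cite{Fathi}. For the last of these, the Weierstrass functions degenerate to elementary ones.

Equation~\eqref{closed} solves the direct problem for one metric. We now leave the lapse function unknown and turn to the inverse problem.

\section{The data of a non-circular orbit}\label{sec:data}

By an \emph{arc} we mean a segment of a geodesic, of finite proper duration, on which $r$ moves monotonically between two radii $0<r_1<r_2$. It may be half of a bound radial cycle, a segment of a scattered orbit, or a segment of a plunge. From here on, $\tau$, $\phi$, $\psi$ and $\alpha$ denote the amounts accumulated along the arc:
\begin{equation}\label{moments}
(\tau,\phi,\psi)=\int_{r_1}^{r_2}\big(1,\;x,\;h(x)\big)\frac{\ed r}{\sqrt{R}},\qquad
x\equiv\frac{L}{r^2},\qquad h(x)\equiv\frac{Ex}{1+Lx}.
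\end{equation}

The \emph{end data} of the arc are $E$, $L$, the radii $r_i$, and the squared radial velocities $R_i\ge0$ at those radii. They fix the two values $B(r_i)$. The \emph{orbital data} are the end data together with $\tau$ and $\phi$, and they can be collected without a gyroscope. For a bound orbit, $R_1=R_2=0$, while $2\tau$ is the proper radial period and $2\phi-2\pi$ is the periapsis advance. In this case the end data follow from the values $z_i=\ed\tau/\ed t$ and $\omega_i=\ed\phi/\ed t$ at the two apsides, since Eqs.~\eqref{geo} give $E=z_i+L\omega_i$ and $r_i^2=Lz_i/\omega_i$.

We call a lapse function on $[r_1,r_2]$ \emph{admissible} if it supports an arc with the given end data. This means that $R(r_i)=R_i$, that $R>0$ on $(r_1,r_2)$, and that any zero of $R$ at an end is simple. We do not require $B>0$, so the arc is allowed to cross horizons. The inequalities and uniqueness statements below hold in particular for positive lapse functions, but the existence statements refer to the whole admissible class.

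\subsection{The allowed range of the precession}

Let $x_i=L/r_i^2$. Since $\phi/\tau$ is an average of $x$, we have
\begin{equation}\label{cone2}
x_2\,\tau<\phi<x_1\,\tau .
\end{equation}
The function $h$ is strictly concave, so Jensen's inequality gives $\psi<\tau\,h(\phi/\tau)$. For $x_2<x<x_1$, it also lies strictly above its chord $E(x+Lx_1x_2)/[(1+Lx_1)(1+Lx_2)]$, and this bound can be integrated along the arc. Therefore, for every admissible lapse function,
\begin{equation}\label{cone3}
\alpha_-<\alpha<\alpha_+,
\end{equation}
where
\begin{equation}
\alpha_-=\phi-\frac{E\,\tau\phi}{\tau+L\phi},\qquad
\alpha_+=\phi-\frac{E\,(r_1^2r_2^2\,\phi+L^3\tau)}{(r_1^2+L^2)(r_2^2+L^2)} .
\end{equation}
These bounds depend only on the orbital data. When the two radii merge, both $\alpha_\pm/\phi$ tend to $1-E/\gamma^2$, and Eq.~\eqref{circ} is recovered.

\subsection{Two spacetimes with the same data}

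Let $B$ and $\tilde B$ be admissible for the same end data. From Eqs.~\eqref{geo},
\begin{equation}\label{diff}
\frac1{\sqrt R}-\frac1{\sqrt{\tilde R}}=\frac{\gamma^2\,(B-\tilde B)}{N},\qquad
N\equiv\sqrt{R\tilde R}\,\Big(\sqrt R+\sqrt{\tilde R}\Big),
\end{equation}
and $N>0$ on $(r_1,r_2)$. If the two arcs have the same $\tau$ and $\phi$, this difference is orthogonal to $1$ and $x$. If they also have the same $\alpha$, it is orthogonal to $h(x)$ as well. Suppose that $B\not\equiv\tilde B$. Counting sign changes (see appendix \ref{app:sign}), we obtain the following crossing rule:
\begin{itemize}
\item If the orbital data agree, $B-\tilde B$ changes sign at least twice in $(r_1,r_2)$.
\item If the precessions also agree, it changes sign at least three times.
\end{itemize}

\subsection{The Weyl spacetime of an orbit}\label{sec:fit}

Two members of the Weyl family ($n=2$), or of the extended family ($n=3$), with the same end values differ by
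\begin{equation}\label{param}
(r-r_1)(r_2-r)\,\frac{p(r)}{r^{n-1}},
\end{equation}
where $p$ is a polynomial of degree at most $n-1$. This expression cannot change sign $n$ times in $(r_1,r_2)$. By the crossing rule, the orbital data therefore determine at most one member of the Weyl family. Together with $\alpha$, they determine at most one member of the extended family.

The corresponding existence statements are proved in appendix \ref{app:exist}. For any fixed end data, the result is:
\begin{enumerate}
\item[(i)] The map $B\mapsto(\tau,\phi)$ is an analytic diffeomorphism from the admissible members of the Weyl family onto the region \eqref{cone2}.
\item[(ii)] The map $B\mapsto(\tau,\phi,\alpha)$ is an analytic diffeomorphism from the admissible members of the extended family onto the region defined by \eqref{cone2} and \eqref{cone3}.
\end{enumerate}
By (ii), the interval \eqref{cone3} is the exact range of the precession. By (i), the orbital data of any arc, in any spacetime \eqref{metric}, are reproduced by exactly one lapse function $B_\W$ of the form \eqref{weyl}. These data alone can therefore never exclude that form. They do, however, predict the precession
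\begin{equation}\label{aW}
\alpha_\W=\phi-\int_{r_1}^{r_2}\frac{EL\;\ed r}{(r^2+L^2)\sqrt{E^2-\gamma^2B_\W}},
\end{equation}
with no parameter left to adjust. In the next section we compare this prediction with the actual precession.

\section{Geodetic precession as a test of the theory}\label{sec:precession}

\subsection{The comparison formula}

Let $B\not\equiv\tilde B$ have the same orbital data. By the crossing rule they agree at two interior radii $s_1<s_2$, in addition to $r_1$ and $r_2$. Newton's interpolation formula, applied to $F=r(B-\tilde B)$, gives
\begin{equation}\label{newton}
B-\tilde B=-\frac1r\,(r-r_1)(r_2-r)(r-s_1)(r-s_2)\,d(r),
\end{equation}
where $d(r)=F[r_1,s_1,s_2,r_2,r]$ is the fourth divided difference. It has the representation \cite{deBoor}
\begin{equation}\label{spline}
d(r)=\frac1{24}\int_{r_1}^{r_2}M_r(\xi)\,\big[f(\xi)-\tilde f(\xi)\big]\,\ed\xi ,
\end{equation}
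in which $M_r$ is the B-spline of unit integral with these five knots. It is strictly positive for $r_1<\xi<r_2$.

Next, let $c(x)$ be the linear function that agrees with $h(x)$ at $x=L/s_1^2$ and $x=L/s_2^2$. A direct calculation gives
\begin{equation}\label{chord}
h(x)-c(x)=-\frac{EL^3}{\gamma^2r^4}\prod_{j=1}^2\frac{r^2-s_j^2}{s_j^2+L^2}.
\end{equation}
The difference \eqref{diff} is orthogonal to $c(x)$. We may therefore replace $h$ by $h-c$ when calculating $\psi-\tilde\psi$, which equals $\tilde\alpha-\alpha$. Multiplying Eqs.~\eqref{diff} and \eqref{chord}, and inserting Eq.~\eqref{newton}, we arrive at
\begin{equation}\label{identity}
\tilde\alpha-\alpha=\int_{r_1}^{r_2}\mathcal W(r)\,d(r)\,\ed r,
\end{equation}
where
\begin{equation}\label{weight}
\mathcal W(r)=\frac{EL^3\,(r-r_1)(r_2-r)}{r^5\,N}\prod_{j=1}^2\frac{(r-s_j)^2(r+s_j)}{s_j^2+L^2}.
\end{equation}
The sign changes at $s_1$ and $s_2$ have cancelled. The weight $\mathcal W$ is integrable, and it is positive on $(r_1,r_2)$ except at these two points.

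\subsection{The energy condition and rigidity}

We now choose $\tilde B=B_\W$, for which $\tilde f=0$. Equations~\eqref{spline} and \eqref{identity} then express $\alpha_\W-\alpha$ as an integral of $f$ against a strictly positive kernel. If $f$ has one sign on $[r_1,r_2]$ and is not identically zero, $\alpha_\W-\alpha$ is nonzero and has that sign. If $f\equiv0$, then $B$ belongs to the Weyl family, and $B=B_\W$ by uniqueness.

Combining this with Eq.~\eqref{nec} gives our main result. \emph{Let a spacetime \eqref{metric} solve the Weyl field equations with matter that obeys the null energy condition in the shell $r_1\le r\le r_2$. Then, on any arc between these radii,}
\begin{equation}\label{main}
\mathcal K\,(\alpha-\alpha_\W)\ \ge\ 0 .
\end{equation}
\emph{Equality holds if and only if $B=B_\W$ throughout the shell, or equivalently, if and only if $T_{\mu\nu}k^\mu k^\nu=0$ there.}

For the usual choice $\mathcal K<0$, the exact solution \eqref{weyl} is thus the unique maximizer of the precession among all such spacetimes with the same orbital data. A gyroscope that precesses by exactly $\alpha_\W$ establishes the form of the metric at every radius it has visited, although the competing metrics form an infinite-dimensional class. A larger precession cannot be explained by any distribution of matter obeying the energy condition.

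\subsection{Stability}

The rigidity persists when the agreement is only approximate. We define
\begin{equation}
\delta=r_2-r_1,\qquad \gamma_1^2=1+\frac{L^2}{r_1^2},\qquad
v^2=\max_{[r_1,r_2]}\big(E^2-\gamma^2B_\W\big),\qquad
C=\frac{4200\,v\,r_2^3\,(r_2^2+L^2)^2}{E\,L^3\,r_1\,\delta^3},
\end{equation}
all of which are determined by the orbital data. If $f$ has one sign in the shell and $C\gamma_1^2|\alpha-\alpha_\W|<1$, then (see appendix \ref{app:stab})
\begin{equation}\label{stab}
\max_{[r_1,r_2]}|B-B_\W|\ \le\ \frac{C\,v^2\,|\alpha-\alpha_\W|}{1-C\gamma_1^2\,|\alpha-\alpha_\W|}.
\end{equation}
One measured angle therefore controls the lapse function uniformly across the shell, without any prior bound on the amount of matter or on its gradients. We have not tried to optimize the numerical constant.

\subsection{Recovering the parameters of the black hole}\label{sec:recover}

We fix the orbital data and return to the extended family. By (ii), each $\alpha\in(\alpha_-,\alpha_+)$ selects exactly one set of coefficients $b_j(\alpha)$. For two different values of $\alpha$, the crossing rule shows that $r^2(B-\tilde B)$ is a nonzero polynomial of degree at most four with the four positive roots $r_1,s_1,s_2,r_2$. Its five coefficients are therefore nonzero and alternate in sign. Since $f-\tilde f=24(b_{-2}-\tilde b_{-2})/r^5$, Eq.~\eqref{identity} shows that $b_{-2}-\tilde b_{-2}$ has the sign of $\tilde\alpha-\alpha$. Consequently, at fixed orbital data,
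\begin{equation}\label{mono}
b_{-2},\ b_0,\ b_2\ \text{ decrease strictly with }\alpha,\qquad
b_{-1},\ b_1\ \text{ increase strictly with }\alpha .
\end{equation}

The coefficient $b_{-2}$ vanishes exactly at $\alpha=\alpha_\W$. The charged geometries of Sec.~\ref{sec:solution} are then separated on every arc, whatever their parameters:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Spacetime & $f(r)$ & Precession\\
\hline
Reissner--Nordstr\"om--(anti-)de Sitter, $Q_0\ne0$ & $24Q_0^2/r^5$ & $\alpha_-<\alpha<\alpha_\W$\\
Weyl family & $0$ & $\alpha=\alpha_\W$\\
Payandeh--Fathi, $Q\ne0$ & $-6Q^2/r^5$ & $\alpha_\W<\alpha<\alpha_+$\\
\hline
\end{tabular}
\end{center}
In particular, no two of them can give the same precession once their orbital data are matched.

Equations~\eqref{ext} and \eqref{mono} also show that the inequality \eqref{main} cannot be improved. Among all admissible lapse functions with given orbital data, the precession takes exactly the values $(\alpha_-,\alpha_\W]$ when $f\ge0$, and exactly the values $[\alpha_\W,\alpha_+)$ when $f\le0$.

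So far the black hole has been static. In the next section we show that the same reasoning applies to inclined orbits around a rotating one.

\section{Rotating black holes}\label{sec:rotation}

We consider the metrics of Carter's form \cite{Carter},
\begin{equation}\label{carter}
\ed s^2=-\frac{\Delta}{\Sigma}\big(\ed t-a\sin^2\theta\,\ed\phi\big)^2+\Sigma\Big(\frac{\ed r^2}{\Delta}+\frac{\ed\theta^2}{\Theta}\Big)
+\frac{\Theta\sin^2\theta}{\Sigma}\big(a\,\ed t-(r^2+a^2)\,\ed\phi\big)^2 ,
\end{equation}
with $\Sigma=r^2+y^2$, $y=a\cos\theta$ and $\Delta=a^2+r^2B(r)$. The rotation parameter $a$ and the angular function $\Theta(\theta)>0$ are regarded as known. The extended family now corresponds to an arbitrary polynomial $\Delta$ of degree at most four. For $\Theta=1$, it contains the Kerr--Newman metric and the rotating version of Eq.~\eqref{pf} studied in Ref.~\cite{FOV}.

In terms of the Mino parameter $\varsigma$, defined by $\ed\tau=\Sigma\,\ed\varsigma$, a time-like geodesic with Carter constant $K$ obeys
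\begin{align}
\Big(\frac{\ed r}{\ed\varsigma}\Big)^2&=P^2-\Delta\,(r^2+K),\qquad P\equiv E(r^2+a^2)-aL,\label{rrad}\\
\Big(\frac{\ed\theta}{\ed\varsigma}\Big)^2&=\Theta\,(K-y^2)-\frac{(L-aE\sin^2\theta)^2}{\sin^2\theta}.\label{rpol}
\end{align}
We assume $K>y^2$ along the arc. Relative to Marck's frame, the spin then turns about a parallel transported axis at the rate
\begin{equation}\label{marck}
\frac{\ed\psi}{\ed\varsigma}=\sqrt K\Big[\frac{P}{r^2+K}+\frac{a(L-aE\sin^2\theta)}{K-y^2}\Big].
\end{equation}
This formula \cite{Marck} holds for arbitrary $\Delta$ and $\Theta$ \cite{KM,CFK}. With $\hat E=E+a(L-aE)/K$, it can be rearranged as
\begin{equation}
\frac{\ed\psi}{\ed\varsigma}=\hat E\sqrt K\Big[\frac{r^2}{r^2+K}+\frac{y^2}{K-y^2}\Big].
\end{equation}

Suppose that $\theta$ is not constant. Equation~\eqref{rpol} does not involve $\Delta$. Hence the constants of motion, the initial and final values of $\theta$ and of the sign of $\dot\theta$, and the number of polar turning points determine both $\theta(\varsigma)$ and the total increment $\varsigma$. From these and the measured $\tau$ and $\psi$, we form
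\begin{equation}
\hat\tau=\tau-\int y^2\,\ed\varsigma,\qquad \hat\phi=\sqrt K\,\varsigma,\qquad
\hat\psi=\psi-\hat E\sqrt K\int\frac{y^2\,\ed\varsigma}{K-y^2}.
\end{equation}
Using Eq.~\eqref{rrad}, we obtain
\begin{equation}
(\hat\tau,\hat\phi,\hat\psi)=\int_{r_1}^{r_2}\Big(1,\;\frac{\sqrt K}{r^2},\;\frac{\hat E\sqrt K}{r^2+K}\Big)\frac{\ed r}{\sqrt{\hat R}},\qquad
\hat R=\frac{P^2-a^2(r^2+K)}{r^4}-\Big(1+\frac K{r^2}\Big)B .
\end{equation}

These are the integrals \eqref{moments} with $L\to\sqrt K$ and $E\to\hat E$, except that the term $E^2$ in $R$ has become a known analytic function of $r$. That term cancels in Eq.~\eqref{diff}, and the appendices use only its analyticity. For $\hat E>0$, statements (i) and (ii), the comparison formula \eqref{identity} with its consequences for $f$ of one sign, and the monotonicity \eqref{mono} therefore hold for the hatted quantities. For $\hat E<0$ they hold after reversing the signs of $\hat E$ and $\hat\psi$, while for $\hat E=0$ the angle $\psi$ is constant and carries no information.

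Thus, whenever $\hat E\neq0$, one such arc determines all five coefficients of $\Delta$. In the rotating case, the sign of $f$ is a condition on the radial function, and we do not identify it with an energy condition.

\section{Summary and conclusions}\label{sec:conclusion}

On a circular orbit, the geodetic precession measures the single combination $B-rB'/2$ at a single radius. We have extended the test to all non-circular orbits, and have obtained the closed form \eqref{closed} for the metric in which it was originally proposed. For an unknown lapse function, the orbital data of one arc select exactly one member of the Weyl family, and so predict a precession $\alpha_\W$. Under the null energy condition, the actual precession lies on one side of this value. It attains the value only when the metric is the selected one throughout the shell, and the estimate \eqref{stab} makes this statement quantitative. In the extended family the precession determines every coefficient, monotonically and without approximation. It separates the charged black holes of general relativity and of Weyl gravity from each other and from the Payandeh--Fathi metric.

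The results have definite limits. The gyroscope is a test body, and its spin does not affect its orbit. The selected lapse function is a comparison geometry on the shell, and it need not be positive there or correspond to a real charge. The interval \eqref{cone3} shrinks as the orbit becomes circular, so a useful measurement requires appreciable radial motion. Finally, time-like geodesics depend on the conformal frame \cite{Horne}. Our results apply in any frame of the form \eqref{metric}, without knowledge of which one it is, but not in frames with $g_{tt}g_{rr}\neq-1$. It remains open whether a finite set of accumulated observables gives a similar test in those frames, under suitable conditions on the conformal factor.

\appendix

\section{The method of counting sign changes}\label{app:sign}

Let $w_1=1$, $w_2=x$ and $w_3=h(x)$, and let $n$ be $2$ or $3$. Let $H\not\equiv0$ be continuous and integrable on $(r_1,r_2)$, with
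\begin{equation}
\int_{r_1}^{r_2}w_jH\,\ed r=0,\qquad j=1,\dots,n .
\end{equation}
We show that $H$ changes sign at least $n$ times, by the standard argument for Chebyshev systems \cite{KS}.

Suppose that it changes sign only $m<n$ times. We can then choose $m$ interior points such that $H$ is alternately non-negative and non-positive on the intervals they define. There is a linear combination $w$ of $w_1,\dots,w_{m+1}$ that vanishes and changes sign at exactly these points. For $m=0$ it is $1$, for one point $s_1$ it is $x-L/s_1^2$, and for two points it is the function \eqref{chord}. The product $wH$ then has one sign and is not identically zero. Its integral cannot vanish, which is a contradiction. Taking $H$ to be the difference \eqref{diff} gives the crossing rule.

\section{Solving for the lapse function}\label{app:exist}

Here we prove statements (i) and (ii) of Sec.~\ref{sec:fit}, for $n=2$ and $n=3$ respectively. We use $\psi$ in place of $\alpha=\phi-\psi$, and denote the target regions by $\mathcal C_n$. Both are open and convex. For $\mathcal C_3$ this holds because $\psi$ lies above a linear function of $(\tau,\phi)$ and below the concave function $\tau h(\phi/\tau)$.

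Let $B_*$ be the linear function of $r$ with the prescribed end values, and let $R_*$ be its radial function. Every member of the family with these end values is obtained by subtracting an expression \eqref{param} from $B_*$. Its radial function is
\begin{equation}
R_p=R_*+\gamma^2(r-r_1)(r_2-r)\,\frac{p(r)}{r^{n-1}} .
\end{equation}
Since $R_*$ is analytic and non-negative at both ends, there is a constant $A$ with $R_*\ge-A(r-r_1)(r_2-r)$ on $[r_1,r_2]$. Hence
\begin{equation}\label{lower}
R_p\ \ge\ (r-r_1)(r_2-r)\Big[\frac{\gamma^2p(r)}{r^{n-1}}-A\Big].
\end{equation}

Let $m(r)$ be the product of the factors $|r-r_i|$ over those ends at which $R_i=0$, with $m=1$ if there are none. The function $G_p=R_p/m$ is analytic on $[r_1,r_2]$ and affine in $p$. The lapse function is admissible precisely when $G_p>0$ on the closed interval. The admissible polynomials therefore form an open convex set $U\subset\mathbb R^n$, which contains all large positive constants by Eq.~\eqref{lower}. The first $n$ integrals \eqref{moments}, with $R_p=mG_p$, define an analytic map $\Phi$ on $U$. By Sec.~\ref{sec:data}, it is injective and takes values in $\mathcal C_n$.

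The derivative of $\Phi$ in the direction of a polynomial $p_1$ has the components
\begin{equation}
-\frac12\int_{r_1}^{r_2}w_j\,\frac{\gamma^2(r-r_1)(r_2-r)\,p_1(r)}{r^{n-1}R_p^{3/2}}\,\ed r,\qquad j=1,\dots,n .
\end{equation}
If all of them vanish and $p_1\neq0$, appendix \ref{app:sign} requires $p_1$ to change sign $n$ times, which its degree forbids. So $\Phi$ is a local diffeomorphism, and its image is open.

It remains to show that the image is closed in the connected set $\mathcal C_n$. Suppose that $\Phi(p_k)$ converges to a point of $\mathcal C_n$. After passing to a subsequence, there are two cases.
\begin{itemize}
\item The sequence $p_k$ converges to some $p$, so that $G_p\ge0$. If $G_p$ vanishes somewhere, it does so in the interior or at an end with $R_i=0$. In either case $R_p$ has a zero of order at least two, and $\int R_p^{-1/2}\ed r$ diverges. Fatou's lemma then gives $\tau_k\to\infty$, which is impossible. Hence $p\in U$, and the limit point is $\Phi(p)$.

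\item The norms $\|p_k\|$ tend to infinity, and $p_k/\|p_k\|\to\bar p\ne0$. Since $R_{p_k}\ge0$, we have $\bar p\ge0$ on $[r_1,r_2]$. Let $Z$ be the set of its zeros in that interval. Outside any neighbourhood of $Z$, Eq.~\eqref{lower} gives $R_{p_k}\ge\kappa\|p_k\|(r-r_1)(r_2-r)$ for some $\kappa>0$ and all large $k$. The proper time spent there is at most $\pi(\kappa\|p_k\|)^{-1/2}$, which tends to zero.

The measures $\ed r/\sqrt{R_{p_k}}$ have bounded mass, so a subsequence converges weakly to a measure supported on $Z$. The integrals of $w_1,\dots,w_n$ against this measure are the coordinates of the limit point. For $n=2$, the set $Z$ is empty or consists of one end, and the strict inequalities \eqref{cone2} fail. For $n=3$, either $Z$ is one interior point or it is contained in $\{r_1,r_2\}$. Then either \eqref{cone2} fails, or $\alpha$ equals $\alpha_-$ or $\alpha_+$. In every case the limit point lies outside $\mathcal C_n$, so this alternative cannot occur.
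\end{itemize}
The image is thus non-empty, open and closed in $\mathcal C_n$. It is therefore all of $\mathcal C_n$, and $\Phi$ is an analytic diffeomorphism.

\section{The method of obtaining Eq.~\eqref{stab}}\label{app:stab}

We take $\tilde B=B_\W$ and $\epsilon=\max|B-B_\W|>0$. It suffices to treat $f\ge0$, since for $f\le0$ the same steps apply to $-F$. All fourth divided differences of $F$ are then non-negative. The recursion for divided differences gives
\begin{align}
(r-r_1)\,d(r)&=F[s_1,s_2,r_2,r]-F[r_1,s_1,s_2,r_2],\\
(r_2-r)\,d(r)&=F[r_1,s_1,s_2,r_2]-F[r_1,s_1,s_2,r].
\end{align}
The derivatives of the right-hand sides are $F[s_1,s_2,r_2,r,r]\ge0$ and $-F[r_1,s_1,s_2,r,r]\le0$. The first expression is therefore non-decreasing in $r$, and the second is non-increasing.

Let $D$ be the maximum of $(r-r_1)(r_2-r)d(r)$, attained at an interior point $r_*$. For $r\ge r_*$, the first monotonicity gives
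\begin{equation}
d(r)\ge\frac{(r_*-r_1)\,d(r_*)}{r-r_1}=\frac{D}{(r_2-r_*)(r-r_1)}\ge\frac D{\delta^2},
\end{equation}
and the second gives the same bound for $r\le r_*$. On the other hand, Eq.~\eqref{newton} implies $\epsilon\le\delta^2D/r_1$. Hence
\begin{equation}\label{dlow}
d(r)\ge\frac{r_1\,\epsilon}{\delta^4}\qquad\text{on }[r_1,r_2].
\end{equation}

We next bound the weight \eqref{weight} from below. Since $\tilde R\le v^2$ and $R\le v^2+\gamma_1^2\epsilon$, we have $N\le2v(v^2+\gamma_1^2\epsilon)$. Also $(r+s_1)(r+s_2)/r^5\ge r_2^{-3}$ and $s_j\le r_2$. Finally,
\begin{equation}
\int_{r_1}^{r_2}(r-r_1)(r_2-r)(r-s_1)^2(r-s_2)^2\,\ed r\ \ge\ \frac{\delta^7}{2100}.
\end{equation}
Indeed, after rescaling to $-\frac12\le\xi\le\frac12$, the monic quadratic of least norm for the weight $\frac14-\xi^2$ is the orthogonal polynomial $\xi^2-\frac1{20}$. Its squared norm is $\frac1{1120}-\frac1{2400}=\frac1{2100}$.

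Inserting these bounds and Eq.~\eqref{dlow} in Eq.~\eqref{identity}, we find
\begin{equation}
|\alpha-\alpha_\W|\ \ge\ \frac{r_1\epsilon}{\delta^4}\cdot\frac{EL^3\,\delta^7}{4200\,v\,(v^2+\gamma_1^2\epsilon)\,r_2^3\,(r_2^2+L^2)^2}
=\frac{\epsilon}{C\,(v^2+\gamma_1^2\epsilon)} .
\end{equation}
Solving for $\epsilon$ gives Eq.~\eqref{stab}.

\begin{thebibliography}{99}
\bibitem{deSitter} W. de Sitter, Mon. Not. R. Astron. Soc. \textbf{77}, 155 (1916).
\bibitem{GPB} C.W.F. Everitt et al., Phys. Rev. Lett. \textbf{106}, 221101 (2011).
\bibitem{Riegert} R.J. Riegert, Phys. Rev. Lett. \textbf{53}, 315 (1984).
\bibitem{MK89} P.D. Mannheim, D. Kazanas, Astrophys. J. \textbf{342}, 635 (1989).
\bibitem{MK91} P.D. Mannheim, D. Kazanas, Phys. Rev. D \textbf{44}, 417 (1991).
\bibitem{Kusano} R. Kusano, M. Yulo Asuncion, K. Horne, Class. Quantum Grav. \textbf{43}, 035008 (2026), arXiv:2510.05701.
\bibitem{Said} J.L. Said, J. Sultana, K. Zarb Adami, \emph{Gravitomagnetic effects in conformal gravity}, arXiv:1401.2898.
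\bibitem{Fathi} M. Fathi, M. Kariminezhaddahka, M. Olivares, J.R. Villanueva, Eur. Phys. J. C \textbf{80}, 377 (2020), arXiv:2009.03399.
\bibitem{PF} F. Payandeh, M. Fathi, Int. J. Theor. Phys. \textbf{51}, 2227 (2012).
\bibitem{YK} M. Yulo Asuncion, R. Kusano, \emph{Critical analysis of some weak-field Weyl conformal gravity solutions}, arXiv:2607.20381.
\bibitem{Marck} J.-A. Marck, Proc. R. Soc. Lond. A \textbf{385}, 431 (1983).
\bibitem{KM} N. Kamran, J.-A. Marck, J. Math. Phys. \textbf{27}, 1589 (1986).
\bibitem{vdM} M. van de Meent, \emph{Analytic solutions for parallel transport along generic bound geodesics in Kerr spacetime}, arXiv:1906.05090.
\bibitem{WP} V. Witzany, G.A. Piovano, Phys. Rev. Lett. \textbf{132}, 171401 (2024), arXiv:2308.00021.
\bibitem{Pang} X. Pang et al., \emph{The precession of particle spin in spherical symmetric spacetimes}, arXiv:2410.04323.
\bibitem{Geng} J. Geng, Y. Xiang, Q. Jiang, X. Pang, \emph{Spin precession in the strong deflection limit}, arXiv:2607.25617.
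\bibitem{GD} A. Ghosh, U. Debnath, \emph{An Abel-inversion formalism for spacetime metric reconstruction from light deflection}, arXiv:2609.16844.
\bibitem{KS} S. Karlin, W.J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics} (Interscience, New York, 1966).
\bibitem{deBoor} C. de Boor, Surv. Approx. Theory \textbf{1}, 46 (2005).
\bibitem{BL} C.I. Byrnes, A. Lindquist, Integr. Equ. Oper. Theory \textbf{56}, 163 (2006).
\bibitem{MK94} P.D. Mannheim, D. Kazanas, Gen. Relativ. Gravit. \textbf{26}, 337 (1994).
\bibitem{Mannheim} P.D. Mannheim, Prog. Part. Nucl. Phys. \textbf{56}, 340 (2006).
\bibitem{WW} E.T. Whittaker, G.N. Watson, \emph{A Course of Modern Analysis}, 4th edn. (Cambridge University Press, 1927), Ch.~XX.
\bibitem{Carter} B. Carter, Commun. Math. Phys. \textbf{10}, 280 (1968).
\bibitem{FOV} M. Fathi, M. Olivares, J.R. Villanueva, Galaxies \textbf{9}, 43 (2021).
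\bibitem{CFK} P. Connell, V.P. Frolov, D. Kubiz\v{n}\'ak, Phys. Rev. D \textbf{78}, 024042 (2008), arXiv:0803.3259.
\bibitem{Horne} K. Horne, Mon. Not. R. Astron. Soc. \textbf{458}, 4122 (2016).
\end{thebibliography}

\end{document}
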